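\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Lower Bounds on Monopole Oscillations of an Attractive Boson-Fermion Mixture up to Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sum rules bound the monopole frequency of a trapped boson-fermion mixture from above, and they have suggested that it almost vanishes when the mixture collapses. We derive lower bounds on the whole monopole spectrum of a Thomas-Fermi condensate coupled to collisionless fermions, with no ansatz for the modes. The bounds hold for any ratio of particle numbers, up to and including the collapse point. For $k_F|a_{bf}|\le1$ there is no monopole strength below $0.69\,\omega_0$, where $\omega_0$ is the trap frequency. For $k_F|a_{bf}|\le1/8$ there is none below $\omega_0$, and this constant is optimal. In the Thomas-Fermi limit the collapse therefore has no soft monopole mode.
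\end{abstract}
\maketitle

An instability of a many-body system is often announced by a collective frequency that tends to zero, as happens for the breathing mode of an attractive Bose condensate~\cite{UL}. Trapped boson-fermion mixtures also collapse when the attraction between the species is strong enough~\cite{Molmer,Modugno}, and it is natural to ask whether they have such a soft mode. Miyakawa, Suzuki and Yabu~\cite{MSY} applied the sum rule method~\cite{Stringari} to the Thomas-Fermi (TF) ground state. They reported a monopole energy that drops steeply and almost vanishes at the instability. A scaling ansatz gave the same drop~\cite{LH}. Calculations in the random-phase approximation showed little softening~\cite{Sogo,CMT1}, but could not be brought close to the threshold~\cite{CMT2}. Collisional hydrodynamics with gradient terms gave pronounced softening in a very narrow window~\cite{CMT2}, and an extrapolated analytic TF spectrum gave vanishing frequencies~\cite{BR}. All these results are upper bounds, approximations or numerical examples, and we know of no lower bound. Here we prove one for the TF-Vlasov equations that underlie the collisionless results of Refs.~\cite{MSY,LH}.

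We consider a condensate and a polarized Fermi gas at zero temperature in a spherical trap. The couplings are $g=4\pi a_{bb}>0$ and $h=4\pi a_{bf}<0$, in units $\hbar=m=\omega_0=1$. Unequal masses and traps are treated at the end. With the local Fermi momentum $p(r)$ and $n_f=p^3/6\pi^2$, the TF equations are
\begin{equation}
gn_b+hn_f+\tfrac12r^2=\mu_b,\qquad \tfrac12p^2+U=\mu_f,\qquad U=\tfrac12r^2+hn_b ,
\label{tf}
\end{equation}
each holding where the corresponding density is positive. Define
\begin{equation}
\gamma=\frac{|h|}{g},\qquad y=\frac{h^2p}{2\pi^2g},\qquad y_0=y(0),\qquad
\alpha=\frac{y_0}{\gamma}=\frac2\pi k_F|a_{bf}|,
\end{equation}
where $k_F=p(0)$. The Hessian of the local energy density has determinant $2\pi^2g(1-y)/p$. We therefore consider all continuous spherical solutions with $y<1$ in the overlap region, except that $y_0=1$ is allowed. This last case is the collapse point~\cite{Molmer}.

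Differentiation of (\ref{tf}) gives $U'=-pp'=Ar$ and $-gn_b'=Br$. In the overlap region
\begin{equation}
A=\frac{1+\gamma}{1-y},\qquad B=\frac{1+y/\gamma}{1-y},\qquad
\Big(1-\frac1A\Big)\Big(1-\frac1B\Big)=y ,
\label{AB}
\end{equation}
while $A=1$ or $B=1$ where only one species is present. Both densities thus decrease outwards and fill balls, of radii $R_b$ and $R_f$. We call the overlap region the core, and the shell $R_b<r<R_f$, if present, the halo. A subscript $e$ denotes a value at the edge $r\to R_b-0$. In the core,
\begin{equation}
F(y)+\rho^2=F(y_0),\qquad F(y)=y^2-\tfrac23y^3,\qquad
\rho=\sqrt{1+\gamma}\,\frac{h^2r}{2\pi^2g}.
\label{prof}
\end{equation}

The condensate obeys superfluid hydrodynamics and the fermions obey the Vlasov equation~\cite{LH}. A spherical perturbation conserves the angular momentum $L$ of each fermion, so the motion can be resolved into orbits, as in nuclear physics~\cite{BDD}. At given $L$ and $r$ the occupied radial momenta fill an interval $(k_-,k_+)$. The number of fermions is $2L\,dL\,(k_+-k_-)\,dr/2\pi$, and
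\[
\partial_tk_\pm+\partial_r\big(\tfrac12k_\pm^2+L^2/2r^2+U\big)=0 .
\]
In equilibrium $k_\pm=\pm k$, with $k=(p^2-L^2/r^2)^{1/2}$. Each connected interval on which $rp>L$ is one orbit of the Fermi surface.

Let $M_b(r)$ and $2L\,dL\,M_L(r)$ be the numbers of particles displaced outwards through the sphere of radius $r$. Put $M_f=\int2L\,dL\,M_L$, so that $\delta n_{b,f}=-M_{b,f}'/4\pi r^2$. The linearized equations are
\begin{equation}
\frac{\partial_t^2M_b}{4\pi r^2n_b}=-\partial_r(g\,\delta n_b+h\,\delta n_f),\qquad
\frac\pi k\,\partial_t^2M_L=\partial_r(\pi kM_L'-h\,\delta n_b).
\end{equation}
By number conservation, $M_b$ vanishes at $0$ and $R_b$, and $M_L$ vanishes at the turning points. The Lagrangian is $\frac12(K[\partial_tM]-W[M])$, where
\begin{align}
K&=\int\frac{M_b^2\,dr}{4\pi r^2n_b}+\int2L\,dL\int\frac\pi kM_L^2\,dr,\nonumber\\
W&=\int d^3r\,(g\,\delta n_b^2+2h\,\delta n_b\delta n_f)+\int2L\,dL\int\pi kM_L'^2\,dr .
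\end{align}
The bottom of the monopole spectrum, including the particle-hole continuum, is
\begin{equation}
\omega_M^2=\inf W/K .
\end{equation}
The infimum is over all $M$ for which the diagonal terms of $W$ are finite. Functions vanishing near the end points are dense in this class. No spherical one-body operator has strength below $\omega_M$.

The following statements hold for all the states above with $\alpha\le0.7$, in particular for $k_F|a_{bf}|\le1$. The collapse point is included.

(i) General bound:
\begin{equation}
\omega_M\ge0.69\,\omega_0 .
\end{equation}

(ii) Dilute mixtures: if $\alpha\le1/12$, in particular if $k_F|a_{bf}|\le1/8$, then
\begin{equation}
\omega_M\ge\omega_0 .
\label{main}
\end{equation}
For larger $\alpha$, (\ref{main}) still holds unless $rp(r)$ has two maxima, that is, unless
\begin{equation}
R_b<R_f\quad\text{and}\quad 1<p_e^2/R_b^2<A_e .
\label{window}
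\end{equation}

(iii) Optimality: the infimum of $\omega_M$ over the states with $\alpha\le1/12$ is exactly $\omega_0$.

The derivation first separates the two species (a), and then bounds the condensate (b) and each fermion orbit (c--e). Optimality is shown in (f). A Cauchy-Schwarz step followed by an estimate along orbits is the strategy of Antonov's bound in stellar dynamics~\cite{Antonov}. The one-dimensional estimates use the classical Jacobi-Barta substitution~\cite{Barta}: if $c>0$ and $u'=w+u^2/c$, then
\begin{equation}
\int(cM'^2-wM^2)=\int c\,(M'+uM/c)^2-[uM^2]\ \ge\ -[uM^2],
\label{ric}
\end{equation}
where the bracket denotes the boundary terms.

\vspace{2mm}\noindent
{\it a) separation of the species}:\\
Choose functions $c_b,c_f$ equal to 1 outside the core, with $0<c_{b,f}<1$ and $(1-c_b)(1-c_f)=y$ inside. Since $h^2=2\pi^2gy/p$,
\[
2|h\,\delta n_b\delta n_f|\le(1-c_b)\,g\,\delta n_b^2+(1-c_f)\frac{2\pi^2}{p}\delta n_f^2 .
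\]
Since $\int2L\,dL/\pi k=2pr^2/\pi$, the Cauchy-Schwarz inequality gives
\[
4\pi r^2\,\frac{2\pi^2}{p}\,\delta n_f^2\le\int2L\,dL\,\pi kM_L'^2 .
\]
From now on $t$ is the flight time from the pericenter, $dt=dr/k$, and a dot means $d/dt$. With $G=gn_b$ we obtain
\begin{equation}
W-\omega^2K\ge\frac g{4\pi}\int\Big(c_bM_b'^2-\omega^2\frac{M_b^2}{G}\Big)\frac{dr}{r^2}
+\pi\int2L\,dL\int(c_f\dot M_L^2-\omega^2M_L^2)\,dt .
\label{split}
\end{equation}
It suffices to make the boson integral and each orbit integral nonnegative. By (\ref{AB}) we may take $c_b=1/B$ and $c_f=1/A$, and we do so except in (e). This choice is suggested by the rigid displacement of the whole cloud, for which the first inequality above is an equality.

We need two properties of the profile (\ref{prof}), continued if necessary down to $y=0$. The function
\[
f(y)\equiv\frac{\rho^2}{(1-y)^2}=\frac{1+2y}{3}-\frac{\frac13-F(y_0)}{(1-y)^2}
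\]
is concave, because $F(y_0)\le\frac13$. It also satisfies
\begin{equation}
f\le\frac{1+2y}3,\qquad f\le y_0^2,\qquad f(0)=F(y_0)\ge\frac{y_0^2}3 .
\label{f}
\end{equation}
For the middle inequality, note that $y_0^2(1-y)^2-\rho^2$ has $y$-derivative $2(1-y)(y-y_0^2)$. Its minimum, at $y=y_0^2$, is $y_0^3(1-y_0)^2(2+y_0)/3\ge0$.

\vspace{2mm}\noindent
{\it b) condensate}:\\
For any positive decreasing $G$ with absolutely continuous slope $s=-G'>0$, use (\ref{ric}) with $c=1/rs$ and $u=(r-2G/s)/r^2G$. This gives
\begin{equation}
\int\frac{M'^2}{rs}\,dr\ge\int\Big(3+\frac{2Gs'}{s^2}\Big)\frac{M^2}{r^2G}\,dr .
\label{hardy}
\end{equation}
For the condensate $s=rB$. This is proportional to $(1+y/\gamma)\sqrt f$ in the core, and joins continuously to $s=r$ if $R_f<R_b$. Concavity and (\ref{f}) give $f(\bar y)\ge\min\{f(0),f(y)\}\ge f(y)/3$ for $\bar y\le y$. The running maximum $\tilde s(r)=\sup_{r'\le r}s(r')$ therefore obeys $s\le\tilde s\le\sqrt3(1+\alpha)s$. Applying (\ref{hardy}) to $\tilde G=\int_r^{R_b}\tilde s\,dr$, for which $\tilde s'\ge0$, we find
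\begin{equation}
\int\frac{M_b'^2}{r^2B}\,dr\ge3\int\frac{M_b^2}{r^2\tilde G}\,dr
\ge\frac{\sqrt3}{1+\alpha}\int\frac{M_b^2}{r^2G}\,dr .
\label{b1}
\end{equation}
For $\alpha\le0.7$ the boson term of (\ref{split}) is thus nonnegative whenever $\omega\le1$.

If $R_b<R_f$ the constant can be improved. Then $dG/dy\propto y(\gamma+y)$ and $G(y_e)=0$, so $G\le\frac12y\,dG/dy$. Also, by the first inequality in (\ref{f}),
\[
\frac{d\ln s}{dy}=\frac1{\gamma+y}+\frac1{1-y}-\frac{y}{(1-y)f}\le\frac1{\gamma+y}+\frac1{1+2y}.
\]
Hence $-2Gs'/s^2=2\,d\ln s/d\ln G\le\alpha+\frac13$, and (\ref{hardy}) yields
\begin{equation}
\int\frac{M_b'^2}{r^2B}\,dr\ge\Big(\frac83-\alpha\Big)\int\frac{M_b^2}{r^2G}\,dr\qquad(R_b<R_f).
\label{b2}
\end{equation}

\vspace{2mm}\noindent
{\it c) geometry of the orbits}:\\
Let $\phi$ and $\chi$ be the angles through which the position and the velocity have turned since the pericenter. Then $\iota=\phi-\chi$ obeys $\sin\iota=k/p$ and $\cos\iota=L/rp$. Moreover $\dot\chi=AL/p^2>0$, or equivalently $d\chi=-\cot\iota\,d\ln p$. At the apocenter both angles equal the apsidal angle $\Theta$.

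Consider first an orbit in the continued core profile. From (\ref{prof}) and $f\le1$,
\[
y(1-y)\frac{d^2y}{d\rho^2}=-1+\frac{(2y-1)f}{y^2}\le0 .
\]
Thus $y(\rho)$ is concave and decreasing, and so is $\rho(y)$. The product $\rho y$ is concave in either variable. There are exactly two turning points $\rho_1<\rho_2$, where $\rho y$ equals the scaled angular momentum $j$. Put $S=\rho_1+\rho_2$, $P=\rho_1\rho_2$ and $D=(\rho-\rho_1)(\rho_2-\rho)$. Since $y$ lies above its chord,
\begin{equation}
y\ge j(S-\rho)/P,\qquad \rho y\ge j(1+D/P).
\label{chord}
\end{equation}
The apsidal angle of this orbit therefore satisfies
\begin{equation}
\Theta_c=\int_{\rho_1}^{\rho_2}\frac{j\,d\rho}{\rho\sqrt{\rho^2y^2-j^2}}
\le\sqrt{\frac P2}\int_{\rho_1}^{\rho_2}\frac{d\rho}{\rho\sqrt D}=\frac\pi{\sqrt2}.
\label{theta}
\end{equation}

Next write $\rho^2y^2=F(y_0)\rho^2-\rho^4+\frac23\rho^2y^3$, and subtract from each term its linear interpolation in $\rho^2$ between the turning points:
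\[
\rho^2y^2-j^2=(\rho^2-\rho_1^2)(\rho_2^2-\rho^2)
+\frac23\Big[\rho^2y^3-\frac{j^3}P\Big(S-\rho+\frac DS\Big)\Big].
\]
By (\ref{chord}) the bracket is at least $(j^3D/P)[2(S-\rho)/P-1/S]$, which is nonnegative since $S-\rho\ge\rho_1$. The time $T_c$ from pericenter to apocenter thus obeys
\begin{equation}
\sqrt{1+\gamma}\;T_c=\int_{\rho_1}^{\rho_2}\frac{\rho\,d\rho}{\sqrt{\rho^2y^2-j^2}}\le\frac\pi2 .
\label{time}
\end{equation}

Finally, let $\rho y$ be maximal at $(\rho_m,y_m)$, and put $y_1=y(\rho_1)$ and $Y=y_1-y_m$. The tangent to $\rho(y)$ at $y_m$ gives $j\le\rho_my_m(1-Y^2/y_m^2)$. Concavity of $\rho y$ then gives $\rho y/j-1\ge Y(y_1-y)/y_m^2$ on $[y_m,y_1]$. As $\tan^2\iota\ge2(\rho y/j-1)$,
\begin{equation}
\chi(\rho_m)\le\int_{y_m}^{y_1}\frac{dy}{\sqrt{2Y(y_1-y)}}=\sqrt2<\frac\pi2 .
\label{chi}
\end{equation}

In the halo an orbit is an arc of a centered ellipse with semiaxes $a_+\ge a_-$. If $\tau\le\pi/2$ is the time left to the apocenter, then
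\[
r^2=a_+^2\cos^2\tau+a_-^2\sin^2\tau,\qquad p^2=a_+^2\sin^2\tau+a_-^2\cos^2\tau .
\]
It follows that $rk/p^2\le\cot\tau$, and that $p>r$ on a noncircular orbit when $\tau>\pi/4$. The remaining increase of $\phi$ is at most $\tau$, and that of $\chi$ is at most $\pi/2$.

Call an orbit of the actual mixture {\it long} if $\Theta\ge\pi$. Orbits confined to the core or to the halo are not long, so a long orbit crosses $R_b$. Let $\delta=\pi/\sqrt2-\pi/2$. At the crossing, (\ref{theta}) and the halo estimates give
\begin{equation}
\frac\pi2\le\chi_e\le\phi_e\le\frac\pi2+\delta,\qquad \iota_e\le\delta,\qquad
\tau_e\ge\pi-\frac\pi{\sqrt2}>\frac\pi4,\qquad p_e>R_b .
\label{long}
\end{equation}
By (\ref{chi}), $R_b$ lies beyond the maximum of $rp$ in the core, that is, $p_e^2<A_eR_b^2$. Long orbits can therefore occur only under condition (\ref{window}).

\vspace{2mm}\noindent
{\it d) general bound}:\\
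The position of a fermion obeys $\ddot{\bf x}=-A{\bf x}$. Let ${\bf e}$ be the direction of its velocity at $\chi=\beta$. Then
\begin{equation}
u=\frac{{\bf x}\cdot{\bf e}}{\dot{\bf x}\cdot{\bf e}}
=\frac rp\big[\sin\iota+\cos\iota\,\tan(\chi-\beta)\big]
\label{u}
\end{equation}
solves $\dot u=1+Au^2$ as long as $|\chi-\beta|<\pi/2$. This is the equation required in (\ref{ric}) for $c=1/A$ and $w=1$. If the orbit is not long, the choice $\beta=\Theta/2$ keeps $u$ finite on all of it, and
\begin{equation}
\int(\dot M_L^2/A-M_L^2)\,dt\ge0 .
\label{short}
\end{equation}
Together with (\ref{b1}), this proves (\ref{main}) whenever (\ref{window}) fails.

On a long orbit use (\ref{u}) in the core only, and let $\beta\to\pi/2-0$. By (\ref{long}), $u_e\le\cot\tau_e+\tan\delta$. For $\omega<1$ the core contributes at least
\[
\omega^2\int_{\rm core}(\dot M_L^2/A-M_L^2)\,dt\ge-\omega^2u_eM_L(R_b)^2 .
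\]
In the halo use (\ref{ric}) with $c=1$, $w=\omega^2$ and $u=\omega\cot\omega\tau$. Adding the two parts,
\begin{equation}
\int\Big(\frac{\dot M_L^2}A-\omega^2M_L^2\Big)dt\ge
\omega^2M_L(R_b)^2\Big[\frac{\cot\omega\tau_e}\omega-\cot\tau_e-\tan\delta\Big].
\end{equation}
The bracket decreases with $\tau_e$, so it is at least $\omega^{-1}\cot(\pi\omega/2)-\tan\delta$. At $\omega=0.69$ the first term exceeds $0.767$, while $\tan\delta<0.762$. This proves (i).

\vspace{2mm}\noindent
{\it e) dilute mixtures}:\\
Let $\alpha\le1/12$. Only the case $R_b<R_f$ remains. There (\ref{b2}) lets us lower the boson weight to $c_b=2/(5B)$ while keeping the boson term of (\ref{split}) nonnegative at $\omega=1$. The corresponding $c_f$ is at least $1/A$, so (\ref{short}) still covers the orbits that are not long. Since $c_b\le\frac25(1-y)$, (\ref{f}) gives
\begin{equation}
q\equiv\frac1{c_f}-1=\frac{y}{1-y-c_b}\le\frac53\,\frac y{1-y}
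\le\frac{5y_0}{3\sqrt{1+\gamma}}\,\frac pr .
\label{q}
\end{equation}

On a long orbit the halo contribution is at least $M_L(R_b)^2\cot\tau_e\ge0$. In the core, $0<t<t_e$, let $V$ be the operator of integration from $0$ to $t$, whose norm is $2t_e/\pi$. Then $M_L=V\dot M_L$, so $\int M_L^2\,dt\le C\int c_f\dot M_L^2\,dt$ with
\[
C=\|V(1+q)V^\dagger\|\le\|V\|^2+{\rm tr}\,VqV^\dagger
=\Big(\frac{2t_e}\pi\Big)^2+\int_0^{t_e}(t_e-t)\,q\,dt .
\]
Using $t_e\le T_c$, (\ref{time}) and (\ref{q}), we get
\begin{equation}
C\le\frac{1+\frac{5\pi}6y_0J}{1+\gamma},\qquad
J=\int_0^{t_e}\frac pr\,dt\le\phi_e+\ln\frac{\rho_e}{\rho_1},
\end{equation}
where the last step uses $p\le L/r+k$. Conservation of $L$ gives $\rho_e/\rho_1\le y_0/(y_e\cos\delta)$. From $p_e>R_b$ we have $y_0^2/3\le F(y_e)+\rho_e^2\le(2+\gamma)y_e^2$. Since $\pi/\sqrt2-\ln\cos\delta<5/2$,
\[
\frac{5\pi}6J\le Z(\gamma)\equiv\frac{5\pi}{12}\big[5+\ln(6+3\gamma)\big].
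\]
Now $Z(12)<11.5$ and $0<Z'<1$. For $\gamma\le12$ this gives $y_0Z\le12y_0\le\gamma$, and for $\gamma>12$ it gives $y_0Z\le Z\le\gamma$. Hence $C\le1$, and the core contribution is nonnegative too. This completes the proof of (ii).

\vspace{2mm}\noindent
{\it f) optimality}:\\
Take $\gamma$ small and $y_0=\gamma/12$. Along the continued core profile $p/r$ falls from infinity to zero, so we may choose $R_b$ with $1<p_e^2/R_b^2<1+\gamma$. These choices fix the two chemical potentials. As $L\to R_bp_e-0$, the orbit runs through a full radial half-period in the core and then through one in the halo. Its total time $T(L)$ tends to $T_c+\pi/2$.

Put $z=r^2$ and $A_0=A(0)$. In the core $A$ decreases outwards, so $d^2(zp^2)/dz^2=-2A-z\,dA/dz\ge-2A_0$. Between the turning points this gives $zp^2-L^2\le A_0(z-z_1)(z_2-z)$, and therefore $T_c\ge\pi/(2\sqrt{A_0})$. Now take $M_b=0$ and $M_L=\sin[\pi t/T(L)]$ for $L$ in a shrinking interval just below $R_bp_e$, with $M_L=0$ otherwise. Then $W/K$ is an average of $\pi^2/T(L)^2$, so
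\begin{equation}
\omega_M\le\frac{2\,\omega_0}{1+A_0^{-1/2}},\qquad A_0=\frac{1+\gamma}{1-y_0}.
\end{equation}
The right side tends to $\omega_0$ as $\gamma\to0$, which proves (iii).

\vspace{2mm}\noindent
{\it g) consequences and extensions}:\\
The sum rule of Ref.~\cite{MSY} corresponds to the dilations $M_b=4\pi\lambda_br^3n_b$ and $M_L=\lambda_frk/\pi$, with $\lambda_{b,f}=\cos\theta\pm\sin\theta$. In the notation of that paper, integration by parts gives
\[
\frac WK=5-\frac{\lambda_f^2E^f_{\rm kin}+\frac12(\lambda_b-\lambda_f)^2\Delta}
{\lambda_b^2E^b_{\rm ho}+\lambda_f^2E^f_{\rm ho}},
\]
which is its Eq.~(9) in the TF limit. The instability found there, at $h/g=-2.37$, has $\alpha\le1/\gamma<0.43$, so (i) applies. The sum rule frequency may decrease near collapse, but it cannot approach zero. No better choice of excitation operator can change this.

For unequal masses and traps, put $\kappa=m_b\omega_b^2/m_f\omega_f^2$. The replacement $(n_b,g,h)\to(\kappa n_b,g/\kappa^2,h/\kappa)$ maps the ground state and $W$ onto those of the symmetric problem with mass $m_f$ and frequency $\omega_f$. The true boson inertia is $\omega_f^2/\omega_b^2$ times the mapped one. The lower bounds therefore hold with $\omega_0$ replaced by $\min(\omega_b,\omega_f)$ and with $\alpha=|h|m_fk_F/2\pi^2\hbar^2\kappa$.

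The gap also stays open for collisional fermions. In that regime the fermion term of (\ref{split}) is replaced by
\[
\frac1{4\pi}\int\Big(\frac{M_f'^2}{r|n_f'|}-\omega^2\frac{M_f^2}{r^2n_f}\Big)dr .
\]
Let $\tilde p=p+(A_e-1)p_e$ in the core and $\tilde p=A_ep$ in the halo, and set $A_e=1$ if there is no halo. Then $\tilde p$ is concave with continuous slope, $p\le\tilde p\le A_ep$, and $|\tilde p'|\ge|p'|$. For $G=\tilde p^3$ the factor $3+2Gs'/s^2$ in (\ref{hardy}) is at least $5/3$. Hence $\omega_M^2\ge\min\{1,5/(3A_e^3)\}\,\omega_0^2$. This bound is weaker, but it remains positive at $y_0=1$ because $y_e<1$.

No bound like (i) holds for repulsion. At $h=g$ the Fermi momentum is constant in the core, and the trial function of (f), placed on nearly radial orbits, gives $\omega_M\le\pi p_e/R_b$. This is arbitrarily small when the fermions are a small minority.

\vspace{2mm}
We have shown that the monopole spectrum of an attractive mixture in the TF limit keeps a gap of the order of the trap frequency up to the collapse point. For dilute collisionless mixtures the best uniform bound is exactly $\omega_0$. The physical reason is that the collapse is a local instability. At threshold the stiffness $1-y$ vanishes only at the center, and only linearly in $r$, so a disturbance cannot lower its frequency by concentrating there. Whether $0.69$ can be replaced by $1$ in the remaining range, $\alpha>1/12$ together with (\ref{window}), is left open. The bounds do not cover gradient or shell corrections. These become important very close to the threshold, where the softening of Ref.~\cite{CMT2} was found. They also round the condensate edge, which under (\ref{window}) can create a thin family of slow orbits. A monopole frequency that does go to zero in a spherical trap must come from effects beyond the TF limit.

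\end{document}
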